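# Short proofs of the curvature and local barycenter theorems for symmetric products

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Needham–Weighill theorem on Alexandrov curvature bounds for the space of unordered $k$-tuples in a geodesic space $X$. The main point is that an upper curvature bound on this space makes the function $z\mapsto d(z,a)^2-d(z,b)^2$ a chart of $X$ around $a$, for every $b\neq a$ close to $a$. The argument treats all $k\ge 2$ at once and does not distinguish branching from non-branching spaces. We also give a short proof of their characterization of local barycenters.

## 1. Introduction

A dataset divided into $k$ unlabeled blocks can be regarded as a point of the symmetric product $\mathsf{SP}^kX=X^k/S_k$, where $X$ is a metric space of possible blocks. Needham and Weighill [9] use this model to average clusterings and redistricting plans. Their theory rests on two theorems. The first says that $\mathsf{SP}^kX$ inherits nonnegative curvature from $X$, but has no upper curvature bound unless $X$ is a point or a 1-manifold, possibly with boundary. The second describes local barycenters in $\mathsf{SP}^kX$ in terms of those in $X$. We prove both in full generality (Theorems 3 and 7).

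The hard part is the absence of upper curvature bounds. The proof in [9] passes to $k=2$ and then separates two cases, according to whether geodesics in $X$ branch. In the non-branching case it locates a geodesic leaving the interior of another one, places four points along them, and uses a curvature bound on $X$ to tell two interpolations apart.

We argue in the opposite direction, and never construct a configuration. Fix $a\ne b$ and put $h(z)=d(z,a)^2-d(z,b)^2$. If $h(u)=h(v)$, then all matchings from $(u,v,\dots,v)$ to $(a,b,\dots,b)$ have the same cost. Uniqueness of short geodesics therefore forces $h$ to be injective near $a$, and then $h$ is a chart.

Section 2 sets up the metric and proves the curvature theorem. Section 3 treats local barycenters. We first review related work.

**Optimal transport.** Obstructing upper curvature bounds by a tie between two matchings is a known idea. Besides [9], it appears in Bertrand and Kloeckner [3, Remark 2.10] for Wasserstein spaces over Hadamard spaces, and in Turner, Mileyko, Mukherjee and Harer [11, Proposition 2.4] for persistence diagrams. Up to sign and normalization, $h(u)-h(v)$ is the cross-difference of the quadratic cost [8] and the quasilinearization of Berg and Nikolaev [2]. What we add is the use of $h$ as a chart, together with the choice of tuples that handles every $k$.

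**Geometry of symmetric products.** In [9], nonnegative curvature is deduced from the product and quotient theorems of Burago, Gromov and Perelman [5]. We use instead the familiar argument of averaging the comparison inequality, as in [10, Proposition 2.10] and [11]. The splitting of geodesics into coordinates is also standard; see [6, Theorem 3.5]. Bauer, Mémoli, Needham and Nishino [1] recently classified curvature bounds for Wasserstein and related spaces over a Polish geodesic space. Their Section 5.4 also uses symmetric products and nonuniqueness of geodesics. We have seen only excerpts of that section and do not rely on it.

**Local means.** Results of the same type as Theorem 7 appear in [11, Section 3] for persistence diagrams and, as a necessary condition, in Jain [7] for partitions. Our proof applies the standard principle that a minimum of finitely many continuous functions is locally governed by the functions attaining it; see, for example, [12].

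## 2. Symmetric products and their curvature

This section defines the metric, constructs geodesics and proves the curvature theorem.

### 2.1. The matching metric

Let $(X,d)$ be a metric space and let $1\le p<\infty$. We give $X^k$ the metric
$$
D_p(\mathbf x,\mathbf y)=\Big(\frac1k\sum_{i=1}^k d(x_i,y_i)^p\Big)^{1/p}.
$$
The symmetric group $S_k$ acts isometrically by $(\pi\mathbf y)_i=y_{\pi(i)}$, and $[\mathbf y]$ denotes the orbit of $\mathbf y$.

**Definition 1.** The *symmetric product* $\mathsf{SP}^kX$ is the set of orbits, with the metric
$$
W_p([\mathbf x],[\mathbf y])=\min_{\pi\in S_k}D_p(\mathbf x,\pi\mathbf y).
$$
We call $\pi$ a *matching* from $\mathbf x$ to $\mathbf y$, and $D_p(\mathbf x,\pi\mathbf y)^p$ its *cost*. A matching of least cost is *optimal*.

### 2.2. Geodesics and curvature bounds

A *minimal geodesic* in a metric space $(Y,d)$ is a path $\gamma:[0,1]\to Y$ with $d(\gamma(s),\gamma(t))=|s-t|\,d(\gamma(0),\gamma(1))$ for all $s,t$. The space is *geodesic* if any two points are joined by one. By the triangle inequality, an $L$-Lipschitz path on $[0,1]$ whose endpoints are at distance $L$ is a minimal geodesic.

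**Proposition 2.** *Let $X$ be geodesic, let $\pi$ be an optimal matching from $\mathbf x$ to $\mathbf y$, and let $\gamma_i$ be a minimal geodesic from $x_i$ to $y_{\pi(i)}$. Then $\gamma=[\gamma_1,\dots,\gamma_k]$ is a minimal geodesic from $[\mathbf x]$ to $[\mathbf y]$. In particular, $\mathsf{SP}^kX$ is geodesic.*

*Proof.* Matching $\gamma_i(s)$ with $\gamma_i(t)$ gives
$$
W_p(\gamma(s),\gamma(t))\le|s-t|\,D_p(\mathbf x,\pi\mathbf y)=|s-t|\,W_p([\mathbf x],[\mathbf y]).\qquad\square
$$

As in [9], a geodesic space has *nonnegative curvature* if
$$
d(z,\gamma(t))^2\ge(1-t)\,d(z,x)^2+t\,d(z,y)^2-t(1-t)\,d(x,y)^2\tag{1}
$$
for all points $x,y,z$, every minimal geodesic $\gamma$ from $x$ to $y$, and every $t\in[0,1]$.

About upper curvature bounds we need only one basic fact [4, Proposition II.1.4(1)]:

> In a $\mathrm{CAT}(\kappa)$ space, two points at distance less than $R_\kappa$ are joined by exactly one minimal geodesic. Here $R_\kappa=\pi/\sqrt\kappa$ if $\kappa>0$, and $R_\kappa=\infty$ otherwise.

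A connected metric space is a *1-manifold, possibly with boundary*, if each point has an open neighborhood homeomorphic to a nondegenerate interval. Second countability is automatic for such spaces.

**Theorem 3** (Needham–Weighill [9, Section 2.2]). *Let $X$ be a geodesic space, let $k\ge2$, and give $\mathsf{SP}^kX$ the metric $W_2$.*

1. *$\mathsf{SP}^kX$ has nonnegative curvature if and only if $X$ does.*
2. *If $\mathsf{SP}^kX$ is $\mathrm{CAT}(\kappa)$ for some $\kappa\in\mathbb R$, then $X$ is a single point or a 1-manifold, possibly with boundary.*

Point 2 is the contrapositive of the statement in [9]. The condition $k\ge2$ is implicit there, since $\mathsf{SP}^1X=X$. Neither completeness nor local compactness is assumed.

*Proof of point 1.* The map $x\mapsto[x,\dots,x]$ is an isometric embedding, so (1) passes from $\mathsf{SP}^kX$ to $X$.

Conversely, suppose that (1) holds in $X$. Let $[\mathbf m]$ be the point at time $t\in(0,1)$ of any minimal geodesic from $[\mathbf x]$ to $[\mathbf y]$, put $L=W_2([\mathbf x],[\mathbf y])$, and let $[\mathbf z]$ be arbitrary. Reorder each of $\mathbf x,\mathbf y,\mathbf z$ so that the identity matches it optimally with $\mathbf m$. Define vectors in $\mathbb R^k$ by
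$$
\alpha_i=d(x_i,m_i),\qquad \beta_i=d(m_i,y_i),\qquad \delta_i=d(x_i,y_i).
$$
In the Euclidean norm $\|w\|^2=\frac1k\sum_i w_i^2$ we have $\|\alpha\|=tL$ and $\|\beta\|=(1-t)L$. Hence
$$
L\le\|\delta\|\le\|\alpha+\beta\|\le\|\alpha\|+\|\beta\|=L .
$$
Equality throughout gives $\delta=\alpha+\beta$, and then $\alpha=t\delta$ and $\beta=(1-t)\delta$. By concatenating geodesics, we see that $m_i$ is the point at time $t$ of a minimal geodesic from $x_i$ to $y_i$. Apply (1) to this geodesic and the point $z_i$, and average over $i$:
$$
W_2([\mathbf z],[\mathbf m])^2=D_2(\mathbf z,\mathbf m)^2\ge(1-t)\,D_2(\mathbf z,\mathbf x)^2+t\,D_2(\mathbf z,\mathbf y)^2-t(1-t)L^2 .
$$
Since $D_2\ge W_2$, this yields (1) in $\mathsf{SP}^kX$. $\square$

*Proof of point 2.* Suppose that $X$ has more than one point, and fix $a\in X$. As $X$ is geodesic, there is a point $b$ with $d(a,b)=2r$, where $0<3r<R_\kappa$. Let $B$ be the open ball of radius $r$ about $a$, so that
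$$
d(z,a)<r<d(z,b)<3r\qquad\text{for all } z\in B.\tag{2}
$$
We show that the continuous function
$$
h:B\to\mathbb R,\qquad h(z)=d(z,a)^2-d(z,b)^2,
$$
is a homeomorphism onto a nondegenerate interval. Since $a$ is arbitrary, this proves the claim.

*The function $h$ is injective.* Suppose that $h(u)=h(v)$ for distinct $u,v\in B$, and consider the $k$-tuples
$$
\mathbf x=(u,v,\dots,v),\qquad\mathbf y=(a,b,\dots,b).
$$
A matching sends one entry $x_j$ to $a$ and all the others to $b$. Its cost is
$$
\frac1k\Big(h(x_j)+\sum_{i=1}^k d(x_i,b)^2\Big),
$$
which does not depend on $j$. Thus every matching is optimal. For each $c\in\{a,b\}$, Proposition 2 gives a minimal geodesic $\gamma^c$ from $[\mathbf x]$ to $[\mathbf y]$ along which the entry $u$ travels to $c$.

For small $t>0$, the entry of $\gamma^c(t)$ nearest to $u$ is the one that started at $u$, because all the others started at $v\neq u$. This entry is at distance $t\,d(u,c)$ from $u$. By (2), $d(u,a)\neq d(u,b)$, so $\gamma^a(t)\ne\gamma^b(t)$. But (2) also gives $W_2([\mathbf x],[\mathbf y])<3r<R_\kappa$, which contradicts uniqueness of geodesics.

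*The inverse of $h$ is continuous.* The ball $B$ is path connected and has more than one point, so $J=h(B)$ is a nondegenerate interval. Given $s<s'$ in $J$, let $K$ be the image of a path in $B$ from $h^{-1}(s)$ to $h^{-1}(s')$. Since $K$ is compact, $h|_K$ is a homeomorphism onto $h(K)\supseteq[s,s']$. So $h^{-1}$ is continuous on every compact subinterval of $J$, and therefore on $J$. $\square$

**Example 4.** Distinct optimal matchings need not give distinct geodesics. Let $X$ be a star with four unit edges and tips $u,v,a,b$. Both matchings from $(u,v)$ to $(a,b)$ are optimal, and they induce the same path in $\mathsf{SP}^2X$. Working in the ball $B$ avoids this: there $u$ travels at different speeds under the two matchings.

**Remark 5.** With $h(z)=d(z,a)^p-d(z,b)^p$, the same proof gives point 2 for $W_p$, for every $1\le p<\infty$. Moreover, it uses only that minimal geodesics are unique between points of some neighborhood of each diagonal point $[a,\dots,a]$.

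## 3. Local barycenters in symmetric products

In this section $X$ is any metric space, $k\ge1$ and $1\le p<\infty$. Finite collections of points are counted with multiplicity, as they are in the sums in [9].

**Definition 6.** A *local $p$-barycenter* of points $s^1,\dots,s^n$ of a metric space is a local minimum of $y\mapsto\sum_j d(y,s^j)^p$.

A tuple $\mathbf x\in X^k$ is *stationary* for $\mathbf s^1,\dots,\mathbf s^n\in X^k$ if, for every choice of optimal matchings $\phi_j$ from $\mathbf x$ to $\mathbf s^j$ and every $i$, the point $x_i$ is a local $p$-barycenter of $s^1_{\phi_1(i)},\dots,s^n_{\phi_n(i)}$.

**Theorem 7** (Needham–Weighill [9, Section 3.1]). *The point $[\mathbf x]$ is a local $p$-barycenter of $[\mathbf s^1],\dots,[\mathbf s^n]$ in $(\mathsf{SP}^kX,W_p)$ if and only if $\mathbf x$ is stationary for $\mathbf s^1,\dots,\mathbf s^n$.*

*Proof.* For $\Phi=(\phi_1,\dots,\phi_n)\in(S_k)^n$ and $\mathbf y\in X^k$, put
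$$
F_\Phi(\mathbf y)=\frac1k\sum_{i=1}^k\sum_{j=1}^n d\big(y_i,s^j_{\phi_j(i)}\big)^p,
\qquad
F(\mathbf y)=\min_\Phi F_\Phi(\mathbf y)=\sum_{j=1}^nW_p([\mathbf y],[\mathbf s^j])^p .
$$
By Definition 1, the quotient map sends each open ball about $\mathbf x$ onto the ball of the same radius about $[\mathbf x]$. So $[\mathbf x]$ is a local $p$-barycenter exactly when $F\ge F(\mathbf x)$ near $\mathbf x$. As there are finitely many $\Phi$, this holds exactly when, for each $\Phi$, we have $F_\Phi\ge F(\mathbf x)$ near $\mathbf x$.

If some $\phi_j$ is not optimal at $\mathbf x$, then $F_\Phi(\mathbf x)>F(\mathbf x)$, and the condition on $F_\Phi$ holds by continuity. If all $\phi_j$ are optimal, then $F_\Phi(\mathbf x)=F(\mathbf x)$, and the condition says that $\mathbf x$ is a local minimum of $F_\Phi$. Now $F_\Phi$ is a sum of $k$ functions, the $i$th depending only on $y_i$. Hence $\mathbf x$ is a local minimum of $F_\Phi$ exactly when each $x_i$ is a local minimum of the $i$th function. This is stationarity. $\square$

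## 4. Conclusion

Both theorems follow from writing out the cost of a matching. For the tuples $(u,v,\dots,v)$ and $(a,b,\dots,b)$, the cost is governed by a single real function, which an upper curvature bound turns into a chart. For barycenters, the objective is a minimum of finitely many functions, each of which splits over the coordinates. Beyond elementary topology and Euclidean geometry, the only outside fact used is uniqueness of short geodesics in $\mathrm{CAT}(\kappa)$ spaces.
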